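\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\la}{\lambda}
\newcommand{\sprm}{\mathrm{Spr}^+}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\pausa}{\medskip\noindent}

\begin{document}

\title{Ritz values, chords and spectral spread:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $A$ be a $d\times d$ Hermitian matrix and let $X,Y$ be $d\times k$
isometries related by a direct rotation. Massey, Stojanoff and Z\'arate bounded the
singular values of $X^*AX-Y^*AY$, and hence the absolute variation of the Ritz values
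of $A$, by means of the spectral spread of $A$ and the principal angles $\Theta$
between the ranges of $X$ and $Y$. We give a one-page algebraic proof of their
theorems by reducing them to the case where $A$ is a projection. The proof also
replaces $\Theta$ by the smaller vector $2\sin(\Theta/2)$.
\end{abstract}

\section{Introduction}

The Rayleigh--Ritz method approximates eigenvalues of a $d\times d$ Hermitian matrix
$A$ by those of a compression $X^*AX$, where the columns of $X$ form an orthonormal
basis of a trial subspace $\cX$. A basic question is how far these Ritz values move
when $\cX$ is replaced by a subspace $\cY$ of the same dimension, with orthonormal
basis $Y$. The answer depends on the principal angles $\Theta$ between the subspaces
and on the dispersion of the spectrum of $A$, which is recorded by the
\emph{spectral spread}
\[
\sprm(A)=\big(\la_j(A)-\la_{d-j+1}(A)\big)_{j=1}^{h}\,,\qquad h=[d/2]\,.
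\]
Knyazev and Argentati \cite[Conjecture 2.1]{AKFEM} conjectured the submajorization
\begin{equation}\label{conj}
|\la(X^*AX)-\la(Y^*AY)|\prec_w \sin^p(\Theta)\,\sprm(A)\,,
\end{equation}
with $p=1$ in general and $p=2$ when $\cX$ is $A$-invariant. It is known to hold if
every entry of the spread is replaced by $\la_1(A)-\la_d(A)$
\cite{AKMaj,AKFEM}; see \cite{AKPRitz,MSZ1} for related bounds.

\pausa Massey, Stojanoff and Z\'arate \cite{MSZ} proved \eqref{conj} with $\Theta$ in
place of $\sin(\Theta)$. This follows from their two main theorems, which bound
$s(X^*AX-Y^*AY)$ when $Y$ is the image of $X$ under a direct rotation. They join $X$
to $Y$ by a path built from the canonical form of a pair of subspaces, and integrate
the derivative of the compression along it. The derivative is estimated by two
inequalities from \cite{MSZ2}, one for off-diagonal blocks and one for generalized
commutators (see \cite{ZS} for further work on these). Compression, perturbation and
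enlargement of the space then take care of the degenerate positions of $\cX$ and $\cY$.

\pausa Here we prove the same theorems with none of these ingredients. The difference
$X^*AX-Y^*AY$ is the real part of
\[
E(A)=(X-Y)^*A\,(X+Y)\,.
\]
The map $E$ is linear, vanishes at $I$, and does not increase rank. Its value at a
projection is estimated in a few lines, and the spread appears as a telescoping sum
when these estimates are added over the spectral projections of $A$. Only textbook
inequalities for singular values are used. In place of $\Theta$ we obtain the vector
of \emph{chords} $2\sin(\Theta/2)\le\Theta$. We do not settle \eqref{conj} itself.

\pausa The devices we combine are not new. For single vectors, pairing $x-y$ with $x+y$
after centering the spectrum is the argument of Knyazev and Argentati \cite{AKProxy}
for Rayleigh quotients. The chords appear in the work of Davis and Kahan \cite{DavKah}.
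The expansion in nested spectral projections is the usual summation by parts of
majorization theory. The choice of $Y$ by a direct rotation is that of \cite{MSZ}.

\pausa Section \ref{prelim} fixes notation. Section \ref{main} states the main results
and applies them to Ritz values, and Section \ref{proofs} proves them. The Appendix
lists the three classical inequalities that we quote.

\section{Preliminaries}\label{prelim}

{\bf Notation and terminology.} We write $\cH(d)$ for the $d\times d$ Hermitian
matrices and $\cI(k,d)$ for the $d\times k$ isometries, that is, the matrices with
$X^*X=I$. Eigenvalues $\la(\cdot)$ and singular values $s(\cdot)$ are listed in
non-increasing order, with multiplicities. The operator norm is $\|\cdot\|$, and
$\re Z=(Z+Z^*)/2$. Operations on vectors are entry-wise, and vectors with
non-negative entries are extended by zeros whenever needed. In particular
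$\sprm_j(A)=0$ for $j>h$.

\pausa For non-negative vectors, $x\prec_w y$ means that for every $r\ge1$ the sum of
the $r$ largest entries of $x$ is at most the corresponding sum for $y$. Let
$\|Z\|_{(r)}=s_1(Z)+\dots+s_r(Z)$ be the Ky Fan norms. If $y$ is non-increasing, as
all our upper bounds are, then
\[
s(Z)\prec_w y\iff \|Z\|_{(r)}\le y_1+\dots+y_r\quad\text{for every } r\ge 1\,.
\]

\pausa Throughout, $X,Y\in\cI(k,d)$ have ranges $\cX$ and $\cY$. The principal angles
$\Theta=(\theta_j)_{j=1}^k\in[0,\pi/2]^k$ are defined by
$\cos\theta_j=s_{k-j+1}(X^*Y)$. They are non-increasing and depend only on $\cX$ and
$\cY$. We put
\[
\delta=2\sin(\Theta/2)\,,\qquad\text{so that}\qquad \delta\le\Theta\,.
\]

\section{On compressions, chords and spectral spread}\label{main}

\subsection{On the variation of compressions}

\begin{rem}\label{aligned}
We call $X$ and $Y$ \emph{aligned} if $X^*Y$ is positive semidefinite. A direct
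rotation from $\cX$ onto $\cY$ is a unitary $U$ with $U\cX=\cY$ whose compression to
$\cX$ is, as part of the definition, positive semidefinite. (In the block form of
\cite[Remark 3.1]{MSZ} this compression is the direct sum of an identity and a
diagonal matrix of cosines.) Hence $X^*UX\ge0$. Thus $X$ and the isometry $Y_r=UX$
considered in \cite{MSZ} are aligned, for every choice of $X$ and $U$.
\end{rem}

\begin{teo}\label{teo1}
Let $A,B\in\cH(d)$ and let $X,Y\in\cI(k,d)$ be aligned. Then
\[
s(X^*AX-Y^*BY)\prec_w s(A-B)+\delta\ \frac{\sprm(A)+\sprm(B)}{2}\,.
\]
\end{teo}

\begin{teo}\label{teo2}
Let $A\in\cH(d)$ and let $X,Y\in\cI(k,d)$ be aligned. If $\cX$ is $A$-invariant, then
\[
s(X^*AX-Y^*AY)\prec_w \delta^2\ \sprm(A)\,.
\]
\end{teo}

\noindent By Remark \ref{aligned} and the inequality $\delta\le\Theta$, these results
contain the main theorems of \cite{MSZ} (Theorems 3.2 and 3.3 there), which are the
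same statements with $Y=UX$ and with $\Theta$ in place of $\delta$.

\subsection{An application to Ritz values}

The next result contains \cite[Theorem 3.4]{MSZ} in the same way.

\begin{teo}\label{teo3}
Let $A\in\cH(d)$ and let $X,Y\in\cI(k,d)$ be arbitrary. Then
\[
|\la(X^*AX)-\la(Y^*AY)|\prec_w \delta\ \sprm(A)\,.
\]
If $\cX$ is $A$-invariant, the same holds with $\delta^2$ in place of $\delta$.
\end{teo}

\begin{proof}
Take a polar decomposition $X^*Y=GV$ with $G\ge 0$ and $V$ unitary. Replacing $Y$ by
$YV^*$ changes neither $\Theta$ nor $\la(Y^*AY)$, and makes the pair aligned. Now
combine Lidskii's inequality (Theorem \ref{classical}) with Theorem \ref{teo1} for
$B=A$, or with Theorem \ref{teo2}.
\end{proof}

\noindent Since $\delta\le\sqrt2\,\sin(\Theta)$, the bound \eqref{conj} holds up to a
factor $\sqrt2$ for $p=1$ and a factor $2$ for $p=2$. The following example shows that
the chord in Theorem \ref{teo1} is optimal at every angle.

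\begin{exa}
For $\theta\in(0,\pi/2]$ put $a=\cos(\theta/2)$, $b=\sin(\theta/2)$ and
\[
A=B=\begin{pmatrix}0&0&0\\0&0&1\\0&1&0\end{pmatrix},\qquad
X=\begin{pmatrix}a&0\\-b&0\\0&1\end{pmatrix},\qquad
Y=\begin{pmatrix}a&0\\b&0\\0&1\end{pmatrix}.
\]
Then $X^*Y=\mathrm{diag}(\cos\theta,1)\ge0$, $\Theta=(\theta,0)$ and $\sprm(A)=(2)$.
The vectors $s(X^*AX-Y^*AY)=(2b,2b)$ and $\delta\,\sprm(A)=(4b,0)$ have the same sum.
So $2\sin(\theta/2)$ cannot be lowered in Theorem \ref{teo1}, and in particular it
cannot be replaced by $\sin\theta$. This does not contradict \eqref{conj}, because
the two compressions have the same eigenvalues.
\end{exa}

\section{Proof of the main results}\label{proofs}

Let $X,Y\in\cI(k,d)$ be aligned and put $D=X-Y$. Since $X^*Y=Y^*X$ has eigenvalues
$\cos\theta_j$,
\begin{equation}\label{D}
D^*D=2\,(I-Y^*X)=2\,D^*X\qquad\text{and}\qquad s(D)=\sqrt{2-2\cos\Theta}=\delta\,.
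\end{equation}
For $H\in\cH(d)$ define $E(H)=D^*H\,(X+Y)$. Expanding the product gives
\begin{equation}\label{E}
\re E(H)=X^*HX-Y^*HY\qquad\text{and}\qquad E(I)=X^*Y-Y^*X=0\,.
\end{equation}

\subsection{The case of a projection}

\begin{lem}\label{proj}
Let $P\in\cH(d)$ be an orthogonal projection of rank $i$. Then:
\begin{enumerate}
\item $\rk E(P)\le\min\{i,\,d-i\}$;
\item $s(E(P))\prec_w\delta$;
\item $s(E(P))\prec_w\delta^2$ if $\cX$ is $P$-invariant.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly $\rk E(H)\le\rk H$, and $E(P)=-E(I-P)$ by \eqref{E}. This proves item 1.

The matrix $J=2P-I$ is unitary, and $2E(P)=E(J)=D^*J(X+Y)$, again by \eqref{E}. Item 2
follows because $s(D^*)=\delta$ and $\|J(X+Y)\|\le2$.

If $\cX$ is $P$-invariant, then $JX=X(X^*JX)$. Using $X+Y=2X-D$ and \eqref{D}, we get
\[
2E(P)=2\,D^*JX-D^*JD=D^*D\,(X^*JX)-D^*JD\,.
\]
Since $\|X^*JX\|\le1$ and $s(JD)=\delta$, Horn's inequality (Theorem \ref{classical})
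shows that each of the last two terms has singular values submajorized by $\delta^2$.
Item 3 now follows from the triangle inequality for the Ky Fan norms.
\end{proof}

\subsection{Proof of Theorems \ref{teo1} and \ref{teo2}}

Let $\la_i=\la_i(A)$, let $u_1,\dots,u_d$ be a corresponding orthonormal basis of
eigenvectors, and put $P_i=u_1u_1^*+\dots+u_iu_i^*$. Then
\begin{equation}\label{layers}
A=\la_d\,I+\sum_{i=1}^{d-1}(\la_i-\la_{i+1})\,P_i\,.
\end{equation}
For Theorem \ref{teo1} set $w=\delta$. For Theorem \ref{teo2} set $w=\delta^2$ and
choose each $u_i$ in $\cX$ or in $\cX^\perp$. This is possible because both subspaces
are $A$-invariant, and it makes $\cX$ invariant under every $P_i$. In either case,
Lemma \ref{proj} says that $s(E(P_i))\prec_w w$ and that $E(P_i)$ has at most
$\min\{i,d-i\}$ non-zero singular values. Hence \eqref{E} and \eqref{layers} give, for
every $r\ge1$,
\begin{align}
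\|X^*AX-Y^*AY\|_{(r)}\le\|E(A)\|_{(r)}
&\le\sum_{i=1}^{d-1}(\la_i-\la_{i+1})\,\|E(P_i)\|_{(r)}\nonumber\\
&\le\sum_{i=1}^{d-1}(\la_i-\la_{i+1})\sum_{j=1}^{\min\{r,\,i,\,d-i\}}w_j\nonumber\\
&=\sum_{j=1}^{\min\{r,\,h\}}w_j\sum_{i=j}^{d-j}(\la_i-\la_{i+1})
=\sum_{j=1}^{r}w_j\,\sprm_j(A)\,.\label{sum}
\end{align}
This proves Theorem \ref{teo2}, and also Theorem \ref{teo1} when $B=A$. For general
$B$, write
\begin{align*}
2\,(X^*AX-Y^*BY)={}&X^*(A-B)X+Y^*(A-B)Y\\
&+(X^*AX-Y^*AY)+(X^*BX-Y^*BY)\,.
\end{align*}
The $r$-th Ky Fan norm of each of the first two terms is at most $\|A-B\|_{(r)}$. The
other two are bounded by \eqref{sum} with $w=\delta$, applied to $A$ and to $B$. Adding
the four bounds and dividing by $2$ proves Theorem \ref{teo1}. \qed

\section{Appendix}

The following facts can be found in \cite[Chapters II--IV]{bhatia}. Rectangular
matrices reduce to square ones by adding zero rows and columns.

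\begin{teo}\label{classical}
Let $Z,W$ be complex matrices of compatible sizes.
\begin{enumerate}
\item {\rm(Ky Fan)} $s(Z+W)\prec_w s(Z)+s(W)$. Thus each $\|\cdot\|_{(r)}$ is a norm,
and $\|\re Z\|_{(r)}\le\|Z\|_{(r)}$ for square $Z$.
\item {\rm(Horn)} $s(ZW)\prec_w s(Z)\,s(W)$. In particular,
$\|ZW\|_{(r)}\le\|Z\|_{(r)}\|W\|$ and $\|ZW\|_{(r)}\le\|Z\|\,\|W\|_{(r)}$.
\item {\rm(Lidskii)} If $Z,W$ are Hermitian, then $|\la(Z)-\la(W)|\prec_w s(Z-W)$.
\end{enumerate}
\end{teo}

{\small
\begin{thebibliography}{99}

\bibitem{AKPRitz} M.E. Argentati, A.V. Knyazev, C.C. Paige, I. Panayotov, Bounds on
changes in Ritz values for a perturbed invariant subspace of a Hermitian matrix.
SIAM J. Matrix Anal. Appl. 30 (2008), 548--559.

\bibitem{bhatia} R. Bhatia, Matrix Analysis. Springer, New York, 1997.

\bibitem{DavKah} C. Davis, W.M. Kahan, The rotation of eigenvectors by a perturbation.
III. SIAM J. Numer. Anal. 7 (1970), 1--46.

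\bibitem{ZS} P. Habib Zadeh, S. Sra, Introducing discrepancy values of matrices with
application to bounding norms of commutators. arXiv:2111.11855.

\bibitem{AKProxy} A.V. Knyazev, M.E. Argentati, On proximity of Rayleigh quotients for
different vectors and Ritz values generated by different trial subspaces.
Linear Algebra Appl. 415 (2006), 82--95.

\bibitem{AKMaj} A.V. Knyazev, M.E. Argentati, Majorization for changes in angles
between subspaces, Ritz values, and graph Laplacian spectra.
SIAM J. Matrix Anal. Appl. 29 (2006/07), 15--32.

\bibitem{AKFEM} A.V. Knyazev, M.E. Argentati, Rayleigh--Ritz majorization error bounds
with applications to FEM. SIAM J. Matrix Anal. Appl. 31 (2009), 1521--1537.

\bibitem{MSZ1} P. Massey, D. Stojanoff, S. Z\'arate, Majorization bounds for Ritz values
of self-adjoint matrices. SIAM J. Matrix Anal. Appl. 41 (2020), 554--572.

\bibitem{MSZ} P. Massey, D. Stojanoff, S. Z\'arate, Absolute variation of Ritz values,
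principal angles and spectral spread. arXiv:2012.09018.

\bibitem{MSZ2} P. Massey, D. Stojanoff, S. Z\'arate, The spectral spread of Hermitian
matrices. Linear Algebra Appl. 616 (2021), 19--44.

\end{thebibliography}}

\end{document}
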